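\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{P}^{1}_{\mathbb{C}}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the criterion for smooth planar webs]
{A short proof of the Bedrouni--Mar\'in criterion for the holomorphy of the
curvature of smooth planar webs}
\author{Claude}
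\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be a $d$-web on a complex surface, $d\geq3$, which is smooth along a
component $D$ of its discriminant. \textsc{Bedrouni} and \textsc{Mar\'in}
determined the polar part along $D$ of the fundamental form of $\W$, and thereby
decided when the curvature of $\W$ is holomorphic along $D$. We give a short proof
of their theorem. We write the fundamental form as a sum over the slopes of $\W$,
instead of a sum over its $3$-subwebs; each multiple slope then contributes the
residue of a form with at most a double pole. We also recover their description of
the \textsc{Galois} homogeneous foliations of $\pp$ with a flat dual web, without
using \textsc{Klein}'s classification.
\end{abstract}

\maketitle

\section*{Introduction}

Locally, a $d$-web $\W$ on a complex surface is the family of solutions of a
differential equation $F(x,y,y')=0$ which is polynomial of degree $d$ in $y'$.
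Outside a curve $\Delta(\W)$, the discriminant, these solutions form $d$ pairwise
transverse foliations. For $d\geq3$, adding up the \textsc{Blaschke} curvatures of
all triples of these foliations gives the curvature $K(\W)$. It is the
differential of a $1$-form $\eta(\W)$, the fundamental form, and its poles lie in
$\Delta(\W)$. Since $\pp$ carries no nonzero holomorphic $2$-form, deciding
whether a web on $\pp$ is flat amounts to deciding whether these poles really
occur.

This local question was studied by \textsc{Pereira} and \textsc{Pirio}
\cite{PP10} for completely decomposable webs, then by \textsc{Mar\'in} and
\textsc{Pereira} \cite[Theorem~1]{MP13} for the superposition of a $2$-web and a
$(d-2)$-web. \textsc{Bedrouni} and \textsc{Mar\'in} \cite[Theorem~2.1]{BM24}
answered it for every component of $\Delta(\W)$ over which the surface $\{F=0\}$
is generically smooth, by computing the polar part of $\eta(\W)$. For recent
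results along invariant components, \emph{see}~\cite{Bed26}.

The proof in \cite{BM24} is the only one we know of. It obtains the
\textsc{Puiseux} coefficients of the slopes by inverting two series, sorts the
$3$-subwebs into three types according to which slopes collide, and expands the
fundamental forms of the two singular types in fractional powers. In this paper we
prove the same statement (Theorem~\ref{thm:main}) by summing over the $3$-subwebs
\emph{before} expanding anything. The result is a sum with one term per slope, in
which the other slopes appear only through $F_{pp}/F_p$ and $F_{ppp}/F_p$
(Lemma~\ref{lem:sum}). The polar part of this sum is given by residues on
$\{F=0\}$. A residue may be computed in any coordinate, and we use the slope $p$
itself. Thus there are no types of triples to distinguish and no \textsc{Puiseux}
coefficients to compute. The argument uses only the definition of $\eta(\W)$ and
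elementary complex analysis.

Several ingredients have antecedents. Studying a web on the surface $\{F=0\}$,
without singling out any slope, is \textsc{H\'enaut}'s point of view
\cite{Hen04}; for $d=3$ he expresses a primitive of the curvature through the
coefficients of $F$, \emph{see} \cite[\S3]{Hen17}. For $d=3$,
Lemma~\ref{lem:sum} is a rearrangement of \cite[Lemma~2.8]{BM24}. Sums over all
$3$-subwebs also occur in the work of \textsc{Ripoll} \cite{Rip07} and
\textsc{Dufour} \cite{Duf15}, which identifies $K(\W)$ with the trace of the
curvature of a connection. Averaging over a cyclic covering to remove fractional
powers is used in \cite{MP13,BM24,Bed26}, and the compatibility of residues with
such sums is classical.

We then revisit the two applications given in \cite{BM24}. We restate the
criterion for the dual web of a homogeneous foliation as the vanishing, at one
point, of a holomorphic vector field on $\sph$ (Theorem~\ref{thm:homog}). For a
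\textsc{Galois} foliation this field is invariant under the \textsc{Galois} group,
so it is zero unless the group is cyclic. This observation replaces the
case-by-case verification, along \textsc{Klein}'s list, in the proof of
\cite[Theorem~4.4]{BM24}, \emph{see} Theorem~\ref{thm:galois}.

\section{Preliminaries}

\subsection{Webs and their characteristic surfaces}

In local coordinates $(x,y)$ on a complex surface $M$, a $d$-web $\W$ has an
equation
\[
F(x,y,p)=a_0(x,y)p^d+a_1(x,y)p^{d-1}+\cdots+a_d(x,y)=0,
\qquad p=\frac{\dd y}{\dd x},
\]
where the $a_i$ are holomorphic without common factor, $a_0\not\equiv0$, and the
$p$-discriminant of $F$ is not identically zero. The latter defines the divisor
$\Delta(\W)$. The roots $\lambda_1,\ldots,\lambda_d$ of $F(x,y,\cdot)$ are the
\textsl{slopes} of $\W$. Subscripts on $F$ will denote partial derivatives.

The equations $F=0$ are reduced local equations of the \textsl{characteristic
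surface} $S_\W\subset\mathbb{P}\mathrm{T}^*M$. Following \cite{BM24}, $\W$ is
\textsl{smooth along} an irreducible component $D$ of $\Delta(\W)$ if $S_\W$ has
no singular point above a generic point of $D$.

\subsection{Fundamental form and curvature}

Near a point where the slopes are finite and distinct, put
$\omega_i=\dd y-\lambda_i\,\dd x$, so that
$\omega_i\wedge\omega_j=(\lambda_j-\lambda_i)\,\dd x\wedge\dd y$. For three
distinct indices $i,j,k$, let $\eta_{ijk}$ be the unique $1$-form satisfying
\begin{equation}\label{eq:def}
\dd\big((\lambda_j-\lambda_k)\,\omega_i\big)
=\eta_{ijk}\wedge(\lambda_j-\lambda_k)\,\omega_i
\end{equation}
and the two equations obtained by permuting the three slopes cyclically. The
\textsl{fundamental form} and the \textsl{curvature} of $\W$ are
\[
\eta(\W)=\sum_{i<j<k}\eta_{ijk}
\qquad\text{and}\qquad
K(\W)=\dd\eta(\W).
\]
Both are symmetric in the slopes and extend meromorphically. A change of
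coordinates, or a rescaling of the $\omega_i$, adds a closed logarithmic form to
$\eta(\W)$; our normalization is the one with which the polar part is computed in
\cite{BM24}. The form $K(\W)$ is intrinsic, and $\W$ is \textsl{flat} when
$K(\W)=0$. A form is \textsl{holomorphic along} $D$ if it is holomorphic at the
generic points of $D$.

\section{The holomorphy criterion for smooth webs}

Here is the statement of \cite[Theorem~2.1]{BM24}.

\begin{thm}[Bedrouni--Mar\'in]\label{thm:main}
Let $d\geq3$ and let $\W$ be a $d$-web on a complex surface, smooth along an
irreducible component $D$ of $\Delta(\W)$. In local coordinates such that
$D=\{y=0\}$, let $F(x,y,p)=0$ be an equation of $\W$, with
\begin{equation}\label{eq:factor}
F(x,0,p)=a_0(x,0)\prod_{\alpha=1}^{n}\big(p-\varphi_\alpha(x)\big)^{\nu_\alpha},
\qquad \varphi_\alpha\not\equiv\varphi_\beta\ \text{ for }\alpha\neq\beta.
\end{equation}
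For $\nu_\alpha\geq2$, set
\[
\psi_\alpha(x)=\frac{1}{\nu_\alpha}\Bigg[(\nu_\alpha-2)
\bigg(d-\varphi_\alpha\frac{F_{py}(x,0,\varphi_\alpha)}{F_y(x,0,\varphi_\alpha)}\bigg)
-2(\nu_\alpha+1)\sum_{\beta\neq\alpha}
\frac{\nu_\beta\varphi_\beta}{\varphi_\alpha-\varphi_\beta}\Bigg].
\]
Then $\eta(\W)$ has at most a simple pole along $D$, and
$\eta(\W)-\dfrac{\theta}{6y}$ is holomorphic along $D$, where
\[
\theta=\sum_{\alpha=1}^{n}(\nu_\alpha-1)
\Big(\psi_\alpha\,(\dd y-\varphi_\alpha\dd x)+(\nu_\alpha-2)\,\dd y\Big).
\]
Consequently, $K(\W)$ is holomorphic along $D$ if and only if
\begin{equation}\label{eq:criterion}
\sum_{\alpha=1}^{n}(\nu_\alpha-1)\varphi_\alpha\psi_\alpha\equiv0
\qquad\text{and}\qquad
\sum_{\alpha=1}^{n}(\nu_\alpha-1)\psi_\alpha'\equiv0.
\end{equation}
\end{thm}

\begin{rem}
The terms with $\nu_\alpha=1$ in $\theta$ and in \eqref{eq:criterion} are zero. As
in \cite{BM24}, writing \eqref{eq:factor} presupposes that
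$a_0(x,0)\not\equiv0$, so that $\sum_\alpha\nu_\alpha=d$. This is no restriction
on $\W$: it holds after replacing $x$ by $x+\varepsilon y$ for a generic constant
$\varepsilon$.
\end{rem}

The proof rests on the following identity, which is valid for every web.

\begin{lem}\label{lem:sum}
Set $L=\dfrac{F_{ppp}}{F_p}$ and $H=3(d-2)\dfrac{F_{pp}}{F_p}-pL$. Then
\begin{equation}\label{eq:sum}
\eta(\W)=-\binom{d-1}{2}\partial_y\Big(\frac{a_1}{a_0}\Big)\dd x
+\frac16\sum_{k=1}^{d}
\Big(H(x,y,\lambda_k)\,\partial_y\lambda_k-L(x,y,\lambda_k)\,\partial_x\lambda_k\Big)\,\omega_k.
\end{equation}
\end{lem}

\begin{proof}
Put $X_i=\partial_x+\lambda_i\partial_y$ and $u_{ij}=1/(\lambda_i-\lambda_j)$. We
have $\dd\omega_i=\partial_y\lambda_i\,\dd x\wedge\dd y$, and
$\xi\wedge\omega_i=\xi(X_i)\,\dd x\wedge\dd y$ for any $1$-form $\xi$. So
\eqref{eq:def} reads
\[
\eta_{ijk}(X_i)=\partial_y\lambda_i+u_{jk}X_i\lambda_j+u_{kj}X_i\lambda_k.
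\]
Consider the $1$-form, symmetric in $i$ and $j$,
\[
\tau^k_{ij}=\partial_y\lambda_k\,\dd x
+\big((u_{ki}+u_{kj})\,\partial_y\lambda_k-u_{ki}u_{kj}\,X_k\lambda_k\big)\,\omega_k.
\]
Since $\omega_k(X_k)=0$ and $\omega_k(X_i)=\lambda_i-\lambda_k=-1/u_{ki}$, it
satisfies
\[
\tau^k_{ij}(X_k)=\partial_y\lambda_k,\qquad
\tau^k_{ij}(X_i)=u_{kj}\big((\lambda_i-\lambda_k)\partial_y\lambda_k+X_k\lambda_k\big)
=u_{kj}X_i\lambda_k.
\]
Hence $\eta_{ijk}=\tau^i_{jk}+\tau^j_{ki}+\tau^k_{ij}$, and $\eta(\W)$ is the sum
of all the $\tau^k_{ij}$ with $i<j$.

Fix $k$ and sum over the $\binom{d-1}{2}$ pairs $i<j$ of indices different from
$k$. Comparing the coefficients of $t^2$ and $t^3$ in
$F(x,y,\lambda_k+t)=F_p(x,y,\lambda_k)\,t\prod_{i\neq k}(1+u_{ki}t)$ gives, at
$p=\lambda_k$,
\[
\sum_{i<j}(u_{ki}+u_{kj})=(d-2)\sum_{i}u_{ki}=(d-2)\frac{F_{pp}}{2F_p},
\qquad
\sum_{i<j}u_{ki}u_{kj}=\frac{F_{ppp}}{6F_p}.
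\]
Summing over $k$ and using $\sum_k\lambda_k=-a_1/a_0$, we obtain \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work near a generic point of $D$, where $a_0\neq0$ and the $\varphi_\alpha$ are
holomorphic with distinct values. In \eqref{eq:sum}, the first term is
holomorphic, and so is the term of any slope which remains a simple root on $D$.
Let us therefore fix a root $\varphi=\varphi_\alpha$ of multiplicity
$\nu=\nu_\alpha\geq2$, and find the contribution of the $\nu$ slopes tending
to~$\varphi$. With $z=p-\varphi(x)$, equation \eqref{eq:factor} gives
\begin{equation}\label{eq:F0}
F(x,0,p)=c\,\big(z^\nu+\sigma z^{\nu+1}+O(z^{\nu+2})\big),\qquad
c=c(x)\neq0,\qquad
\sigma=\sum_{\beta\neq\alpha}\frac{\nu_\beta}{\varphi-\varphi_\beta}.
\end{equation}
Thus $F_x$ and $F_p$ vanish at $(x,0,\varphi)$, and smoothness forces
$F_y(x,0,\varphi)\neq0$. Near this point $(x,z)$ are then coordinates on $S_\W$,
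and on $S_\W$ we have
\begin{equation}\label{eq:y}
F_y(x,0,\varphi)\,y=-c\,z^\nu+O(z^{\nu+1}).
\end{equation}

\smallskip\noindent\textbf{\textit{1.}} \textsl{The polar part is a residue.}
By \eqref{eq:y}, $y=w^\nu$ on $S_\W$, where $w$ is the product of $z$ by a unit.
Write $p=\lambda(x,w)$ in the coordinates $(x,w)$. Our $\nu$ slopes are the values
of $\lambda$ at the $\nu$-th roots of $y$, so their contribution to $6\eta(\W)$ is
\[
\sum_{w^\nu=y}\Big(H\,\frac{\partial_w\lambda}{\nu w^{\nu-1}}
-L\,\partial_x\lambda\Big)(\dd y-\lambda\,\dd x).
\]
We treat the coefficients of $\dd x$ and $\dd y$ as \textsc{Laurent} series in
$w$, with $x$ as a parameter. The sum $\sum_{w^\nu=y}w^m$ equals $\nu y^{m/\nu}$
if $\nu$ divides $m$, and $0$ otherwise. By \eqref{eq:F0} and \eqref{eq:y}, $F_p$
has order exactly $\nu-1$ in $w$, while $F_{pp}$ and $F_{ppp}$ have order at least
$\nu-3$. Hence the term in $L$ has a pole of order at most $\nu-1$, and its sum is
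holomorphic. The term in $H$ has a pole of order at most $\nu+1<2\nu$, so only its
coefficient of $w^{-\nu}$ produces a pole. The polar part of the contribution is
therefore $\theta_\alpha/y$, where
\[
\theta_\alpha=\Res_{w=0}\big(H\,\partial_w\lambda\,\dd w\big)\,\dd y
-\Res_{w=0}\big(\lambda H\,\partial_w\lambda\,\dd w\big)\,\dd x.
\]
For fixed $x$ we have $\partial_w\lambda\,\dd w=\dd p=\dd z$. Since residues do
not depend on the coordinate,
\begin{equation}\label{eq:res}
\theta_\alpha=\Res_{z=0}(H\,\dd z)\,\dd y-\Res_{z=0}(pH\,\dd z)\,\dd x,
\end{equation}
where $H$ is restricted to $S_\W$.

\smallskip\noindent\textbf{\textit{2.}} \textsl{Value of the residue.}
Let $\rho=F_{py}(x,0,\varphi)/F_y(x,0,\varphi)$. By \eqref{eq:y}, the restrictions
of $F_p$, $F_{pp}$, $F_{ppp}$ to $S_\W$ differ from the corresponding derivatives
of \eqref{eq:F0} by $O(z^\nu)$, and for $F_p$ the difference is
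$-c\rho z^\nu+O(z^{\nu+1})$. Thus, on $S_\W$,
\begin{align*}
F_p&=c\,z^{\nu-1}\big[\nu+\big((\nu+1)\sigma-\rho\big)z+O(z^2)\big],\\
F_{pp}&=c\,\nu(\nu-1)z^{\nu-2}\big[1+O(z)\big],\\
F_{ppp}&=c\,\nu(\nu-1)z^{\nu-3}\big[\nu-2+(\nu+1)\sigma z+O(z^2)\big],
\end{align*}
including when $\nu=2$. Dividing, we get
\[
\frac{F_{pp}}{F_p}=\frac{\nu-1}{z}+O(1),\qquad
L=(\nu-1)\Big(\frac{\nu-2}{z^2}+\frac{\kappa}{z}\Big)+O(1),\qquad
\kappa:=\frac{(\nu-2)\rho+2(\nu+1)\sigma}{\nu},
\]
and, as $p=\varphi+z$,
\[
H=(\nu-1)\Big(-\frac{(\nu-2)\varphi}{z^2}+\frac{\psi+\nu-2}{z}\Big)+O(1),
\qquad\psi:=3d-2(\nu+1)-\varphi\kappa.
\]
Formula \eqref{eq:res} now gives
$\theta_\alpha=(\nu-1)\big(\psi\,(\dd y-\varphi\,\dd x)+(\nu-2)\,\dd y\big)$.
Moreover $\psi=\psi_\alpha$, because
\[
\varphi\sigma=d-\nu+\sum_{\beta\neq\alpha}\frac{\nu_\beta\varphi_\beta}{\varphi-\varphi_\beta}
\qquad\text{and}\qquad
\nu\big(3d-2(\nu+1)\big)-2(\nu+1)(d-\nu)=(\nu-2)d.
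\]
Summing over $\alpha$, we find that the polar part of $\eta(\W)$ is
$\theta/(6y)$. That of $K(\W)$ is then
\[
\dd\Big(\frac{\theta}{6y}\Big)=\frac16\sum_{\alpha=1}^n(\nu_\alpha-1)
\Big(\frac{\psi_\alpha'}{y}-\frac{\varphi_\alpha\psi_\alpha}{y^2}\Big)\dd x\wedge\dd y,
\]
which vanishes exactly when \eqref{eq:criterion} holds.
\end{proof}

\section{Application to dual webs of homogeneous foliations}

Let $\HH$ be the homogeneous foliation of degree $d\geq3$ on $\pp$ defined by
$A\,\dd x+B\,\dd y$, where $A,B\in\C[x,y]$ are coprime and homogeneous of degree
$d$. Its slope along the line $y=zx$ is
\[
f(z)=-\frac{A(1,z)}{B(1,z)}.
\]
The map $f\colon\sph\to\sph$ has degree $d$ and determines $\HH$. Linear changes
of $(x,y)$ correspond to conjugations of $f$ by $\mathrm{Aut}(\sph)$. If
$(p,q)\in\pd$ stands for the line $y=px-q$, the \textsl{dual web} $\Leg\HH$ of
\cite{MP13} has the equation
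\begin{equation}\label{eq:leg}
A(x,px-q)+pB(x,px-q)=0,\qquad x=\frac{\dd q}{\dd p}.
\end{equation}
For $p_0\in\sph$, let $D_{p_0}\subset\pd$ be the line $\{p=p_0\}$; in particular
$D_\infty$ is the line at infinity of the chart $(p,q)$.

For distinct points $r,s\in\sph$, let $V_{r,s}$ be the unique holomorphic vector
field on $\sph$ which vanishes at $r$ and $s$ and has eigenvalue $1$ at $r$. When
$r$ and $s$ are finite,
\[
V_{r,s}=\frac{(t-r)(t-s)}{r-s}\,\partial_t.
\]
We have $V_{s,r}=-V_{r,s}$, and $g_*V_{r,s}=V_{g(r),g(s)}$ for
$g\in\mathrm{Aut}(\sph)$. In these terms, the criterion of
\cite[Theorem~3.1]{BM24}, which extends those of \cite{BM18}, takes the following
form.

\begin{thm}\label{thm:homog}
Let $p_0\in\sph$. After a generic linear change of coordinates, assume that $p_0$
and the points of the divisors $f^*(p_0)=\sum_{i=1}^n\nu_i[r_i]$ and
$f^*(\infty)=\sum_{k=1}^d[s_k]$ are finite, the $r_i$ being distinct. Then
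$K(\Leg\HH)$ is holomorphic along $D_{p_0}$ if and only if the vector field
\[
Z=\sum_{i=1}^n\Big(1-\frac1{\nu_i}\Big)
\Big[(\nu_i-2)\sum_{k=1}^dV_{r_i,s_k}+2(\nu_i+1)\sum_{j\neq i}\nu_jV_{r_i,r_j}\Big]
\]
vanishes at $p_0$.
\end{thm}

\begin{rem}[\emph{cf.} {\cite[Lemma~3.1]{BFM14}}]\label{rem:flat}
If $K(\Leg\HH)$ is holomorphic along all the lines $D_{p_0}$, then $\Leg\HH$ is
flat. Indeed, the web is invariant under $(p,q)\mapsto(p,\mu q)$, $\mu\in\C^*$, so
its curvature is $R(p)\,\dd p\wedge\dd q/q$ with $R$ rational. Its polar divisor
is then at most the line $\{q=0\}$, whereas that of a nonzero rational $2$-form on
$\pd$ has degree at least $3$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
We apply Theorem~\ref{thm:main} as in \cite{BM24}, using the local coordinates
$\check x=\log q$, $\check y=p-p_0$. Put $b(z)=B(1,z)$, a polynomial with roots
$s_1,\ldots,s_d$. Since $\check p=\dd\check y/\dd\check x=q/x$, dividing
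\eqref{eq:leg} by $x^d$ gives
\[
F=C\prod_{i=1}^n(z-r_i)^{\nu_i}+\check y\,b(z)=0,
\qquad z=p_0+\check y-\check p,\quad C\in\C^*.
\]
The slopes on $\check y=0$ are the constants $\varphi_i=p_0-r_i$, with
multiplicities $\nu_i$. If they are all simple, then $D_{p_0}$ is not in the
discriminant and $Z=0$, so the statement holds. Otherwise, at
$(\check x,0,\varphi_i)$ we have $F_{\check y}=b(r_i)\neq0$ when $\nu_i\geq2$, and
$F_{\check p\check y}=-b'(r_i)$ when $\nu_i\geq3$. So the web is smooth along
$D_{p_0}$ and, as $b'(r_i)/b(r_i)=\sum_k1/(r_i-s_k)$,
\[
\psi_i=\frac1{\nu_i}\Big[(\nu_i-2)\sum_{k=1}^d\frac{p_0-s_k}{r_i-s_k}
+2(\nu_i+1)\sum_{j\neq i}\nu_j\frac{p_0-r_j}{r_i-r_j}\Big]
\qquad(\nu_i\geq2).
\]
The $\psi_i$ are constant and
$Z(p_0)=\sum_i(\nu_i-1)\varphi_i\psi_i\,\partial_t$. Hence \eqref{eq:criterion}
is equivalent to $Z(p_0)=0$.
\end{proof}

\section{The case of Galois homogeneous foliations}

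We call $\HH$ \textsl{Galois} if the group
$G=\{g\in\mathrm{Aut}(\sph)\mid f\circ g=f\}$ has order $d$. By
\cite[Proposition~6.19]{BFMN16}, this agrees with the definition through the
\textsc{Gauss} map used in \cite{BM24}. The next statement is
\cite[Theorem~4.4]{BM24}; its cyclic case goes back to
\cite[Proposition~4.1]{BM18}.

\begin{thm}[Bedrouni--Mar\'in]\label{thm:galois}
Suppose that $\HH$ is Galois of degree $d\geq3$.
\begin{itemize}
\item If $G$ is not cyclic, then $\Leg\HH$ is flat.
\item If $G$ is cyclic, then $\Leg\HH$ is flat exactly when $\HH$ is defined, in
suitable linear coordinates, by $y^d\dd x-x^d\dd y$ or by $x^d\dd x-y^d\dd y$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $p_0$ and keep the notation of Theorem~\ref{thm:homog}. The fibers of $f$ are
the orbits of $G$, so the $\nu_i$ have a common value $\nu$. The terms
$V_{r_i,r_j}$ of $Z$ then cancel in pairs, leaving
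\[
Z=\frac{(\nu-1)(\nu-2)}{\nu}\,V,\qquad V=\sum_{i=1}^n\sum_{k=1}^dV_{r_i,s_k}.
\]
Since $G$ preserves the divisors $f^*(p_0)$ and $f^*(\infty)$, it preserves $V$.

A nonzero holomorphic vector field on $\sph$ is conjugate to $\partial_t$ or to
$\mu t\partial_t$ with $\mu\in\C^*$. Its stabilizer in $\mathrm{Aut}(\sph)$ is
accordingly isomorphic to $\C$ or to $\C^*$, and all its finite subgroups are
cyclic. So if $G$ is not cyclic, then $Z=0$ for every $p_0$, and $\Leg\HH$ is flat
by Theorem~\ref{thm:homog} and Remark~\ref{rem:flat}.

If $G$ is cyclic, it is generated by a rotation of order $d$, whose two fixed
points $r,r'$ are the only critical points of $f$. For $p_0=f(r)$ we have
$\nu=d\geq3$ and $V=\sum_kV_{r,s_k}$. This field is nonzero, since its eigenvalue
at $r$ is $d$. Being invariant under the rotation, it vanishes at $r$ and $r'$,
hence nowhere else. The same holds for $p_0=f(r')$, and $Z=0$ for every other
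$p_0$. Thus $\Leg\HH$ is flat if and only if the two distinct points $f(r)$,
$f(r')$ lie in $\{r,r'\}$. Taking $\{r,r'\}=\{0,\infty\}$, this means that
$f(z)=\mu z^{\pm d}$, and conjugation by a homothety makes $\mu=1$. The maps $z^d$
and $z^{-d}$ correspond to the two $1$-forms of the statement.
\end{proof}

\end{document}
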